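\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Gi}{\mathcal{G}}
\newcommand{\Di}{\mathcal{D}}
\newcommand{\Ri}{\mathcal{R}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Xb}{\mathbf{X}}
\newcommand{\Yb}{\mathbf{Y}}
\newcommand{\De}{\Delta}
\newcommand{\La}{\Lambda}
\newcommand{\sub}{\subseteq}
\DeclareMathOperator{\supp}{supp}

\title{A direct proof of pathwise duality for monotone\\
and additive Markov processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
This paper gives a short, self-contained proof of the duality theorem of Sturm
and Swart for Markov processes driven by monotone maps on a finite partially
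ordered set. Their two duals are treated at once. Both satisfy a pair of set
inclusions, and each inclusion yields one half of the duality. The inclusions
are also necessary, so they describe all dual maps.

Additive duality on finite lattices and its percolation representation then
take a few lines each. The last section extends the proof to interacting
particle systems.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The subject of this paper is the theorem of Sturm and Swart
\cite[Thm~9]{SS18} that provides two explicit pathwise duals, $Y^\dagger$ and
$Y^\ast$, for any Markov process on a finite partially ordered set whose
generator is built from monotone maps. Our aim is to prove it with as few
intermediate constructions as possible.

Dualities of this kind go back to Siegmund \cite{Sie76} for totally ordered
spaces, to Harris \cite{Har78} and Griffeath \cite{Gri79} for additive
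set-valued processes, and to Gray \cite{Gra86} for attractive spin systems.
Clifford and Sudbury \cite{CS85} gave a pathwise proof of Siegmund's duality,
and Jansen and Kurt \cite{JK14} studied the pathwise notion in general.
Additive systems with more than two local states are treated in
\cite{Fox16,SS18,Swa26}.

The proof in \cite{SS18} is organized around invariant subspaces. Inverse
images under monotone maps are shown to preserve decreasing sets (Lemma~5
there), and such sets are encoded by their maximal elements. The problem is
then moved to the dual ordered set, with a conjugate map and a second duality
function, and a set identity is verified for each dual (Lemma~8). The additive
case has its own proof, based on ideals (Lemmas~5, 6, 35, and~36).

The shortest later derivation known to us is that of Latz and Swart
\cite{LS23}, written for particle systems. They let the flow act backwards on
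monotone indicator functions, and transport this action through a bijection
between such functions and antichains. Up to a reversal of the order, this gives
$Y^\dagger$ on antichains. It does not give $Y^\ast$, which corresponds to
Gray's dual; see Subsection~\ref{S:differ}. A version of monotone duality for
recursive tree processes is proved in \cite[Section~6.3]{MSS20}.

Our observation is that no exact encoding is needed. Given a target set $B$, let
$A$ consist of the states that a map sends below some element of $B$. The dual
may jump from $B$ to \emph{any} subset of $A$ that contains the maximal elements
of $A$. We obtain the following.

\begin{itemize}
\item[I] One argument of a few lines covers $Y^\dagger$ and $Y^\ast$, and
additive duality is its restriction to one-point sets. Invariant subspaces, the
bijection with antichains, the conjugate map, and ideals all drop out.
\item[II] One formula gives the percolation representation, for distributive
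and nondistributive lattices alike. It replaces the inductive extension
argument of \cite[Lemma~15]{SS18}.
\item[III] For particle systems, one first moment estimate constructs the dual
flow, and the forward flow is read off from it. The construction theorems
imported in \cite[Section~5]{SS18} are not used.
\end{itemize}

The gain in Point~I is one of economy. The original proof is already
elementary, and it rests on the same two facts as ours: monotonicity and the
existence of maximal elements. The identity for a single jump that these facts
give cannot be bypassed, since it is equivalent to the duality of the flows
(Subsection~\ref{S:conv}).

Several ingredients are classical. Running the same maps in reverse order is the
method of \cite{Har78,CS85,SS18}. Describing predecessor sets by finite bases is
standard for well-structured transition systems \cite{FS01}, and a criterion by
two inclusions appears in \cite{Swa26} for a different problem, that of
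extending additive maps. The additive dual is the upper adjoint of a Galois
connection \cite[Chapter~7]{DP02}. Point~II uses the usual argument that the
two-element semilattice is injective \cite{BL70,HK71}. Point~III uses the idea of
tracing influence backwards in time, for which see \cite{Har72,Swa17}.

Section~\ref{S:main} states the results for finite spaces,
Section~\ref{S:ex} gives two examples, and Section~\ref{S:proofs} contains the
proofs. Section~\ref{S:inf} treats particle systems. Numbered results of
\cite{SS18} refer to its arXiv version.

\section{Main results}\label{S:main}

\subsection{Duality and pathwise duality}

We use the definitions of \cite{SS18}. A \emph{stochastic flow} on $S$ is a
family of random maps $\Xb_{s,t}:S\to S$ $(s\leq t)$ with $\Xb_{s,s}={\rm id}$
and $\Xb_{t,u}\circ\Xb_{s,t}=\Xb_{s,u}$, which is cadlag in both time variables
and a.s.\ has no jump at any given time. If it has independent increments, then
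$X_t:=\Xb_{0,t}(X_0)$, with $X_0$ independent of the flow, is a Markov process.

Flows $\Xb$ on $S$ and $\Yb$ on $U$ are \emph{dual} with respect to
$\psi:S\times U\to\R$ if:
\begin{itemize}
\item[(D1)] For $t_0<\cdots<t_n$, the pairs
$(\Xb_{t_{k-1},t_k},\Yb_{-t_k,-t_{k-1}})$, $1\leq k\leq n$, are independent.
\item[(D2)] For $x\in S$, $y\in U$, and $s\leq u$, almost surely
$\psi\big(\Xb_{s,t-}(x),\Yb_{-u,-t}(y)\big)$ does not depend on $t\in[s,u]$.
\end{itemize}
Here $\Xb_{s,s-}:={\rm id}$. Two Markov processes are \emph{pathwise dual} if
they can be obtained from dual flows.

\subsection{Random mapping representations}

Let $S$ and $U$ be finite. Let $\Gi$ be a set of maps $m:S\to S$, each with a
rate $r_m\geq0$ and a companion map $\hat m:U\to U$. We consider the generators
\begin{equation}\label{gen}
Gf=\sum_{m\in\Gi}r_m(f\circ m-f),\qquad
Hf=\sum_{m\in\Gi}r_m(f\circ\hat m-f).
\end{equation}
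Let $\De\sub\Gi\times\R$ be a Poisson point set with intensity $r_m\,{\rm d}t$.
Its points a.s.\ have distinct times. For a finite subset
$F=\{(m_1,t_1),\ldots,(m_n,t_n)\}$ with $t_1<\cdots<t_n$, put
\begin{equation}\label{comp}
\Xb^F:=m_n\circ\cdots\circ m_1,\qquad
\Yb^F:=\hat m_1\circ\cdots\circ\hat m_n,
\end{equation}
where an empty composition is the identity. For a bounded interval $I$, write
$\Xb_I$ and $\Yb_I$ for these maps with $F=\De_I:=\De\cap(\Gi\times I)$. Our
flows are
\begin{equation}\label{flows}
\Xb_{s,t}:=\Xb_{(s,t]},\qquad\Yb_{s,t}:=\Yb_{[-t,-s)}.
\end{equation}

\subsection{Monotone systems duality}

Let $S$ be partially ordered, and let $U=\Pc(S)$ be its power set. A map $m$ is
\emph{monotone} if $x\leq z$ implies $m(x)\leq m(z)$. We write $A_{\max}$ for
the set of maximal elements of $A\sub S$, and $x\preceq B$ if $x\leq b$ for some
$b\in B$. Define
\[
\phi(x,B):=1_{\{x\preceq B\}},\qquad A_m(B):=\{a\in S:m(a)\preceq B\}.
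\]
The dual maps of Sturm and Swart are\footnote{In \cite{SS18}, dual states are
subsets of an order-reversed copy $S'$ of $S$. Renaming each $y\in S'$ by the
corresponding $y'\in S$ turns their definitions into ours.}
\begin{equation}\label{maps}
m^\dagger(B):=A_m(B)_{\max},\qquad
m^\ast(B):=\bigcup_{b\in B}A_m(\{b\})_{\max}.
\end{equation}

\begin{theorem}[Monotone systems duality]\label{T:mon}
Let $S$ be a finite partially ordered set. Suppose that each $m\in\Gi$ is
monotone and that
\begin{equation}\label{incl}
A_m(B)_{\max}\;\sub\;\hat m(B)\;\sub\;A_m(B)\qquad(B\sub S).
\end{equation}
Then the Markov processes with generators $G$ and $H$ are pathwise dual with
respect to $\phi$, through the flows \eqref{flows}. Both $\hat m=m^\dagger$ and
$\hat m=m^\ast$ satisfy \eqref{incl}.
\end{theorem}

These two choices give $Y^\dagger$ and $Y^\ast$, so Theorem~\ref{T:mon} contains
\cite[Thm~9]{SS18}. Reversing the order on $S$ gives the duals denoted there by
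$\circ$ and $\bullet$. Neither hypothesis can be weakened.

\begin{proposition}[All dual maps]\label{P:conv}
Let $S$ be a finite partially ordered set, and let the maps $m$ on $S$ and
$\hat m$ on $\Pc(S)$ be arbitrary. If the flows \eqref{flows} are dual with
respect to $\phi$, then each $m$ with $r_m>0$ is monotone and satisfies
\eqref{incl}.
\end{proposition}

The necessity of monotonicity was already noted in \cite{SS18}.

\subsection{Additive systems duality}

Let $S$ be a finite lattice with least element $0$. A map $m$ is \emph{additive}
if $m(0)=0$ and $m(x\vee z)=m(x)\vee m(z)$ for all $x,z$. Such a map is
monotone. Set
\[
m'(b):=\bigvee\{a\in S:m(a)\leq b\}.
\]
The next statement contains \cite[Thm~7]{SS18}.

\begin{theorem}[Additive systems duality]\label{T:add}
Suppose that each $m\in\Gi$ is additive. Then $m'$ is the unique map with
\begin{equation}\label{adj}
m(x)\leq b\iff x\leq m'(b)\qquad(x,b\in S).
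\end{equation}
For $U=S$ and $\hat m=m'$, the Markov processes with generators $G$ and $H$ are
pathwise dual with respect to $\psi(x,b)=1_{\{x\leq b\}}$.
\end{theorem}

\subsection{Percolation substructures}

Let $\La$ be finite, and let $S\sub\Pc(\La)$ contain $\emptyset$ and be closed
under unions. As in \cite{SS18}, any finite lattice $L$ can be put in this form
by the map $x\mapsto\{j\in L:x\not\leq j\}$, which is injective and turns joins
into unions. If $L$ is distributive, then by Birkhoff's theorem
\cite[Thm~5.12]{DP02} it is isomorphic to the lattice of decreasing subsets of a
finite partially ordered set $\La$. In that case $S$ also contains $\La$ and is
closed under intersections.

For an additive map $m:S\to S$, define
\begin{equation}\label{arrows}
M(m):=\big\{(i,j)\in\La^2:j\in m(z)\mbox{ for all }z\in S
\mbox{ with }i\in z\big\}.
\end{equation}
Let $m_1,\ldots,m_n$ be the maps in $\De_I$, in time order. We write
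$i\leadsto_Ij$ if there is an \emph{open path} $i=i_0,\ldots,i_n=j$, meaning
that $(i_{k-1},i_k)\in M(m_k)$ for all $k$.

\begin{theorem}[Percolation representation]\label{T:perc}
For such $S$, the flows of Theorem~\ref{T:add} satisfy
\[
\Xb_I(x)=\{j:i\leadsto_Ij\mbox{ for some }i\in x\}\qquad(x\in S).
\]
If $S$ contains $\La$ and is closed under intersections, then also
\[
\La\setminus\Yb_I(b)=\{i:i\leadsto_Ij\mbox{ for some }j\in\La\setminus b\}
\qquad(b\in S).
\]
\end{theorem}

For a lattice of decreasing sets, \eqref{arrows} gives the substructure of
\cite[Lemmas~13 and~14]{SS18}.

\section{Examples}\label{S:ex}

\subsection{Siegmund's duality}

On $S=\{0,\ldots,n\}$, the additive maps are the nondecreasing maps that fix
$0$, and $m'(b)=\max\{a:m(a)\leq b\}$ is the generalized inverse of $m$. Here
Theorem~\ref{T:add} is the pathwise form of Siegmund's duality.

\subsection{The two duals compared}\label{S:differ}

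On $S=\{0,1\}^2$, let $m(x):=(x_1,0)$ and
$n(x):=(x_1\wedge x_2,x_1\wedge x_2)$. Then $n^\ast(\{00\})=\{10,01\}$ and
\[
m^\ast\big(n^\ast(\{00\})\big)=\{11,01\},\qquad
m^\dagger\big(n^\dagger(\{00\})\big)=(n\circ m)^\ast(\{00\})=\{11\}.
\]
So $Y^\ast$ keeps redundant elements, and it depends on the individual maps, not
only on their composition. It therefore cannot be obtained by encoding the
function $\phi(\Xb_I(\,\cdot\,),B)$. The gap between the two sides of
\eqref{incl} leaves room for these redundant elements.

\section{Proofs}\label{S:proofs}

\subsection{Overview}

Subsection~\ref{S:monproof} is the whole proof of Theorem~\ref{T:mon}. It uses
only the definitions above and basic properties of Poisson processes. The
remaining subsections prove Proposition~\ref{P:conv} and Theorems~\ref{T:add}
and~\ref{T:perc}, in that order.

\subsection{Monotone systems duality}\label{S:monproof}

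\begin{proof}[Proof of Theorem~\ref{T:mon}]
The map $m^\dagger$ satisfies \eqref{incl} by definition. So does $m^\ast$,
since $A_m(B)=\bigcup_{b\in B}A_m(\{b\})$ and a maximal element of a union is
maximal in each member that contains it.

\emph{One jump.} We claim that
\begin{equation}\label{jump}
m(x)\preceq B\iff x\preceq\hat m(B).
\end{equation}
If $m(x)\preceq B$, then $x$ belongs to the finite set $A_m(B)$, so it lies below
a maximal element of that set. This element is in $\hat m(B)$ by the first
inclusion. Conversely, if $x\leq a\in\hat m(B)$, then $m(x)\leq m(a)\preceq B$ by
monotonicity and the second inclusion.

\emph{The path.} Fix $x$, $B$, and $s\leq u$. Almost surely $\De$ has no point
at time $s$. Then, for $t\in[s,u]$, the pair in (D2), namely
$\big(\Xb_{(s,t)}(x),\Yb_{[t,u)}(B)\big)$, changes only when $t$ passes one of
the finitely many points of $\De_{(s,u)}$. At a point carrying the map $m$, it
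changes from $(z,\hat m(C))$ to $(m(z),C)$ for some $z$ and $C$. By
\eqref{jump}, the value of $\phi$ stays the same. This is (D2).

\emph{The laws.} The rest is the standard Poisson construction. The flow
properties follow from \eqref{comp}, since $\De$ is locally finite and a.s.\ has
no point at a given time. The $k$-th pair in (D1) is a.s.\ a function of
$\De_{(t_{k-1},t_k)}$, which gives (D1). To find the generators, we may assume
$r:=\sum_mr_m>0$. The size of $\De_{(s,s+t]}$ is Poisson with mean $rt$, and given
the size, its maps in time order are i.i.d.\ with law $(r_m/r)_{m\in\Gi}$. One
such map has transition matrix $1+G/r$, so
\[
\E\big[f(\Xb_{s,s+t}(x))\big]
=\sum_{n\geq0}e^{-rt}\frac{(rt)^n}{n!}(1+G/r)^nf(x)=e^{tG}f(x).
\]
The law of $\De$ is invariant under time reversal, so the same calculation with
$\hat m$ shows that $\Yb$ has generator $H$.
\end{proof}

\subsection{All dual maps}\label{S:conv}

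\begin{proof}[Proof of Proposition~\ref{P:conv}]
Let $r_m>0$. With positive probability $\De_{[0,1]}$ is a single point $(m,t)$
with $0<t<1$, so (D2) implies \eqref{jump} for all $x$ and $B$. In other words,
$A_m(B)=\{x:x\preceq\hat m(B)\}$. Hence $\hat m(B)\sub A_m(B)$. A maximal element
of $A_m(B)$ lies below an element of $\hat m(B)\sub A_m(B)$, and so equals it.
This proves \eqref{incl}. Finally, let $x\leq z$ and $B=\{m(z)\}$. Then
\eqref{jump} gives $x\leq z\preceq\hat m(B)$, and then $m(x)\leq m(z)$.
\end{proof}

\subsection{Additive systems duality}

\begin{proof}[Proof of Theorem~\ref{T:add}]
Since $m$ preserves finite joins, $m(m'(b))\leq b$. So $m'(b)$ is the greatest
element of $A_m(\{b\})$, and
\[
m^\dagger(\{b\})=m^\ast(\{b\})=\{m'(b)\}.
\]
Restricting Theorem~\ref{T:mon} and \eqref{jump} to one-point sets gives the
duality and \eqref{adj}. Uniqueness holds because an element of $S$ is determined
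by the set of its lower bounds.
\end{proof}

\subsection{Percolation representations}

\begin{proof}[Proof of Theorem~\ref{T:perc}]
By induction, it is enough to treat a single map $m$. Let
$z_j:=\bigcup\{z\in S:j\notin m(z)\}\in S$, so that $(i,j)\in M(m)$ means
$i\notin z_j$. Additivity gives $j\notin m(z_j)$, and hence
\[
j\notin m(x)\iff x\sub z_j\qquad(x\in S).
\]
Negating both sides gives the first formula. It also follows that $m(x)\sub b$
if and only if $x\sub\bigcap_{j\notin b}z_j$. Under the extra assumption this
intersection lies in $S$, so it equals $m'(b)$ by \eqref{adj}. Taking
complements gives the second formula.
\end{proof}

\section{Infinite product spaces}\label{S:inf}

\subsection{Graphical representations}

Let $T$ be a finite partially ordered set with greatest element $1$, let $\La$
be countable, and give $S=T^\La$ the product order and topology. Call $m:S\to S$
\emph{local} if the set $\Di(m)$ of sites that it can change is finite, and each
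$m(x)(i)$ is a function of finitely many coordinates of $x$. Let $\Ri_i(m)$ be
the smallest such set of coordinates.\footnote{By compactness, the second
condition is equivalent to the continuity assumed in \cite{SS18}. Changing one
coordinate at a time shows that the smallest set exists and consists of the
sites called relevant there.} Note that $\Ri_i(m)\sub\{i\}$ for $i\notin\Di(m)$.

Let $\Gi$ be a countable set of monotone local maps, with rates satisfying the
condition of \cite{SS18},
\begin{equation}\label{sum}
K:=\sup_{i\in\La}\sum_{m:\,i\in\Di(m)}r_m\big(|\Ri_i(m)|+1\big)<\infty.
\end{equation}
Now $\De_I$ may be infinite, and the flows are to be defined by pointwise limits
\begin{equation}\label{lim}
\Xb_I:=\lim_{n\to\infty}\Xb^{F_n},\qquad\Yb_I:=\lim_{n\to\infty}\Yb^{F_n}
\qquad(F_n\mbox{ finite},\ F_n\uparrow\De_I).
\end{equation}

\subsection{Monotone particle system duality}

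For $B\sub S$, let $\supp(B):=\{i:b(i)\neq1\mbox{ for some }b\in B\}$. Let
$P_\ast$ consist of all $B$ with finite support, and let
$P_\dagger:=\{B\in P_\ast:B=B_{\max}\}$. These countable spaces carry the
discrete topology.

\begin{theorem}[Duality for monotone particle systems]\label{T:inf}
Assume \eqref{sum}, let $\sharp$ be $\dagger$ or $\ast$, and take
$\hat m=m^\sharp$ as in \eqref{maps}. Then $\hat m$ maps $P_\sharp$ into itself.
Almost surely, for all bounded intervals $I$, the limits \eqref{lim} exist on $S$
and $P_\sharp$ and do not depend on $(F_n)$. Through \eqref{flows}, they define
stochastic flows that are dual with respect to $\phi$. The dual process is the
nonexplosive Markov chain with generator $H$.
\end{theorem}

This is \cite[Prop.~30]{SS18}, together with the existence of both flows. We
neither use nor reprove the exponential bound on the support in
\cite[Prop.~28]{SS18}, or the agreement between the graphical and the generator
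constructions of the forward process.

\begin{proof}
\emph{One jump.} Let $B\in P_\sharp$ and $R:=\bigcup_{i\in\supp(B)}\Ri_i(m)$.
Then $A_m(B)=C\times T^{\La\setminus R}$ for a subset $C$ of the finite set
$T^R$. Its maximal elements form the set $C_{\max}\times\{1\}^{\La\setminus R}$,
and each of its elements lies below one of them. This was the only use of
finiteness in the proof of \eqref{jump}, which therefore still holds. Applying
this description to $B$ and to its one-point subsets, we also get
\begin{equation}\label{supp}
\supp(\hat m(B))\sub\bigcup_{i\in\supp(B)}\Ri_i(m),
\end{equation}
so $\hat m(B)\in P_\sharp$. Moreover,
\begin{equation}\label{idle}
\Di(m)\cap\supp(B)=\emptyset\quad\mbox{implies}\quad\hat m(B)=B,
\end{equation}
since in that case $m(a)\leq b$ is equivalent to $a\leq b$ for each $b\in B$.

\emph{Counting.} A \emph{trail} from a site $i_1$ is a sequence
$(i_k,m_k,t_k)_{k=1}^n$ with
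\[
(m_k,t_k)\in\De,\quad t_1>\cdots>t_n,\quad i_k\in\Di(m_k),\quad
i_{k+1}\in\Ri_{i_k}(m_k)\quad(k<n).
\]
The $n$-th factorial moment measure of a Poisson process is the $n$-th power of
its intensity \cite[Chapter~4]{LP17}. So by \eqref{sum}, the expected number of
trails of length $n$ from a given site, with times in $[-N,N]$, is at most
$(2NK)^n/n!$. This is summable in $n$. Hence, almost surely, for all integers
$N\geq1$ and finite $\Gamma\sub\La$, such trails from sites of $\Gamma$ use only
a finite set $E=E(\Gamma,N)$ of points of $\De$.

\emph{The limits.} We claim that for finite $F\sub\De_{[-N,N]}$,
\begin{equation}\label{freeze}
\Yb^F(B)=\Yb^{F\cap E}(B),\qquad\Xb^F(x)(i)=\Xb^{F\cap E}(x)(i),
\end{equation}
whenever $B\in P_\sharp$, $\supp(B)\sub\Gamma$, $x\in S$, and $i\in\Gamma$.
Start from $B$ and go through $F$ in decreasing time order. By \eqref{supp} and
induction, each site in the current support lies in $\Gamma$, or in
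$\Ri_{i_n}(m_n)$ for a trail $(i_k,m_k,t_k)_{k=1}^n$ from $\Gamma$ made of points
already visited. So if $\Di(m)$ meets the current support, the next point
$(m,t)$ starts or extends such a trail, and belongs to $E$. All other points have
no effect, by \eqref{idle}. This proves the first equality.

For the second, let $b$ equal $c\in T$ at $i$ and $1$ elsewhere. By repeated use
of \eqref{jump},
\[
\Xb^F(x)(i)\leq c\iff x\preceq\Yb^F(\{b\}).
\]
The right side is unchanged when $F$ is replaced by $F\cap E$. As $c$ is
arbitrary, so is $\Xb^F(x)(i)$.

For $I\sub[-N,N]$ and large $n$, we have $F_n\cap E=\De_I\cap E$. By
\eqref{freeze}, the state $\Yb^{F_n}(B)$ and the continuous function
$\Xb^{F_n}(\,\cdot\,)(i)$ are then those determined by $\Delta_I\cap E$. So the
limits \eqref{lim} exist, do not depend on $(F_n)$, and inherit the composition
rule. Since $E$ is finite and does not depend on $I$, they also have the required
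regularity in time, and $\Xb_{s,t-}=\Xb_{(s,t)}$.

\emph{Duality.} The maps $\Xb_I$ and $\Yb_I$ are functions of $\De_I$, which
gives (D1). For $F_n\uparrow\De_{(s,u)}$, the quantity
\[
\phi\big(\Xb^{F_n\cap\De_{(s,t)}}(x),\Yb^{F_n\cap\De_{[t,u)}}(B)\big)
\]
is constant in $t\in[s,u]$, as in Subsection~\ref{S:monproof}. For each $t$, its
second argument is eventually a fixed $C\in P_\sharp$, and $\phi(\,\cdot\,,C)$ is
continuous. Letting $n\to\infty$ gives (D2).

Finally, the dual process jumps from $B$ to $\hat m(B)$ at the Poisson times of
$m$. By \eqref{idle}, the maps that move $B$ have total rate at most
$K|\supp(B)|$. By \eqref{freeze}, there are finitely many jumps in bounded time.
So the process is the nonexplosive chain with generator $H$.
\end{proof}

\begin{thebibliography}{MSS20}

\bibitem[BL70]{BL70}
G.~Bruns and H.~Lakser. Injective hulls of semilattices.
\emph{Canad.\ Math.\ Bull.} 13 (1970), 115--118.

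\bibitem[CS85]{CS85}
P.~Clifford and A.~Sudbury. A sample path proof of the duality for
stochastically monotone Markov processes.
\emph{Ann.\ Probab.} 13 (1985), 558--565.

\bibitem[DP02]{DP02}
B.A.~Davey and H.A.~Priestley. \emph{Introduction to Lattices and Order},
2nd ed. Cambridge University Press, 2002.

\bibitem[Fox16]{Fox16}
E.~Foxall. Duality and complete convergence for multi-type additive growth
models. \emph{Adv.\ Appl.\ Probab.} 48 (2016), 32--51.

\bibitem[FS01]{FS01}
A.~Finkel and Ph.~Schnoebelen. Well-structured transition systems everywhere!
\emph{Theoret.\ Comput.\ Sci.} 256 (2001), 63--92.

\bibitem[Gra86]{Gra86}
L.~Gray. Duality for general attractive spin systems with applications in one
dimension. \emph{Ann.\ Probab.} 14 (1986), 371--396.

\bibitem[Gri79]{Gri79}
D.~Griffeath. \emph{Additive and Cancellative Interacting Particle Systems}.
Lecture Notes in Math.\ 724, Springer, 1979.

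\bibitem[Har72]{Har72}
T.E.~Harris. Nearest-neighbor Markov interaction processes on multidimensional
lattices. \emph{Adv.\ Math.} 9 (1972), 66--89.

\bibitem[Har78]{Har78}
T.E.~Harris. Additive set-valued Markov processes and graphical methods.
\emph{Ann.\ Probab.} 6 (1978), 355--378.

\bibitem[HK71]{HK71}
A.~Horn and N.~Kimura. The category of semilattices.
\emph{Algebra Universalis} 1 (1971), 26--38.

\bibitem[JK14]{JK14}
S.~Jansen and N.~Kurt. On the notion(s) of duality for Markov processes.
\emph{Probab.\ Surv.} 11 (2014), 59--120.

\bibitem[LP17]{LP17}
G.~Last and M.~Penrose. \emph{Lectures on the Poisson Process}.
Cambridge University Press, 2017.

\bibitem[LS23]{LS23}
J.N.~Latz and J.M.~Swart. Monotone duality of interacting particle systems.
arXiv:2312.00595.

\bibitem[MSS20]{MSS20}
T.~Mach, A.~Sturm, and J.M.~Swart. Recursive tree processes and the mean-field
limit of stochastic flows. \emph{Electron.\ J.\ Probab.} 25 (2020).
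arXiv:1812.10787.

\bibitem[Sie76]{Sie76}
D.~Siegmund. The equivalence of absorbing and reflecting barrier problems for
stochastically monotone Markov processes.
\emph{Ann.\ Probab.} 4 (1976), 914--924.

\bibitem[SS18]{SS18}
A.~Sturm and J.M.~Swart. Pathwise duals of monotone and additive Markov
processes. \emph{J.\ Theoret.\ Probab.} 31 (2018), 932--983. arXiv:1510.06284.

\bibitem[Swa17]{Swa17}
J.M.~Swart. \emph{A Course in Interacting Particle Systems}. arXiv:1703.10007.

\bibitem[Swa26]{Swa26}
J.M.~Swart. Percolation representations of additive particle systems.
arXiv:2605.13371.

\end{thebibliography}

\end{document}
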